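# Singular words and the maximum of the semi-regular continuant over an arbitrary alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ramharter's problem of arranging a multiset with $k$ distinct digits so as to maximize the semi-regular cyclic continuant. De Luca and Zamboni showed that every maximizer is a *singular* word. We construct and count all singular words with any prescribed multiplicities. Their number can be exponential in the length, even for $k=3$. We then show that, up to reversal, every maximizer lies in an explicit list of at most $2^{\lceil k/2\rceil-2}$ words depending only on the multiplicities, and that this bound is best possible for every $k\ge3$. In particular, the maximizer is unique up to reversal when $k\le4$. The corresponding results hold for linear arrangements.

## 1. Introduction

The semi-regular continuant is defined by $K(\emptyset)=1$, $K(x_1)=x_1$ and
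$$K(x_1\cdots x_n)=x_nK(x_1\cdots x_{n-1})-K(x_1\cdots x_{n-2}).$$
Its cyclic version, in the sense of Motzkin and Straus [7], is
$$K^\circ(x_1\cdots x_n)=K(x_1\cdots x_n)-K(x_2\cdots x_{n-1}).$$
It is invariant under rotation and under reversal $x\mapsto x^*$.

Fix integers $2\le a_1<\dots<a_k$ and a vector $\mathbf n=(n_1,\dots,n_k)$ of positive integers with sum $n\ge2$. An *arrangement* is a word containing each $a_i$ exactly $n_i$ times. It is cyclic unless we say otherwise. Words are compared lexicographically. A cyclic word is *singular* if, for every factorization of it as $AB$ with $A\ne A^*$ and $B\ne B^*$, we have $A<A^*$ if and only if $B<B^*$.

### Previous results

Ramharter [8] found the linear arrangements that minimize $K$, and those that maximize it when $k=2$. He also treated pairwise distinct digits [9]. He conjectured that the maximizer is always unique up to reversal and depends only on $\mathbf n$. De Luca, Edson and Zamboni [2] proved this for $k=3$ and disproved it for $k\geq 4$.

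The cyclic problem was also posed in [8]. De Luca and Zamboni [3] determined the minimizer of $K^\circ$ and both extremes of the regular cyclic continuant. For the remaining problem, the maximum of $K^\circ$, they proved the following.

* Every maximizer is singular. For $k=2$ the only singular arrangement is a power of a Christoffel word.
* A Euclid-type algorithm, when it succeeds, outputs the unique singular arrangement [3, Theorem 4.13]. The algorithm is partial. It fails whenever there is more than one singular arrangement, as for $(2,2,2)$ and $(3,2,4,3)$.
* For $\mathbf n=(1,2,2,2,1)$ the maximizer depends on the digits and need not be unique up to reversal.

To our knowledge, singular words had not been classified, and uniqueness of the cyclic maximizer was open for $k=3$ and $k=4$.

### The construction

Split $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_k$ of sizes $n_1,\dots,n_k$, and put $\lambda(x)=a_i$ for $x\in I_i$. Let $\rho$ reverse $\{1,\dots,n\}$, let $\tau$ reverse each $I_i$, and put $T=\rho\tau$. This is the symmetric discrete interval exchange. The assertions in the rest of this subsection are justified in Section 2.

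The *itinerary* of $x$ is $\lambda(x)\lambda(Tx)\lambda(T^2x)\cdots$. Points with the same itinerary form an interval, called a *cell*. We number the cells from left to right. The map $T$ permutes the cells, and an orbit of cells is a *cylinder*. All cells of a cylinder $v$ have the same size $p_v$, its *width*. Let $r$ be the number of cylinders.

Join two distinct cylinders by an edge if they contain consecutive cells. The resulting graph $\Gamma$ is a tree, and $r\le\lceil k/2\rceil$. Fix one of its two proper colourings $\varepsilon$ by the signs $\pm$. Each cell inherits the sign of its cylinder.

For each cell $x$, draw an edge $x\to Tx$ labelled $\lambda(x)$. This gives one directed cycle $C_v$ for each cylinder $v$. Now identify the cells $x$ and $x+1$ whenever
$$\varepsilon(x)=+,\qquad \varepsilon(x+1)=-,\qquad \lambda(x)\ne\lambda(x+1).$$
Call the identified vertices *junctions*, and call the resulting graph $G$. There is exactly one junction for each edge of $\Gamma$, so $G$ is a tree of cycles.

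A *tour* is a closed walk in $G$, up to rotation, that uses each edge of each $C_v$ exactly $p_v$ times. Its labels spell an arrangement.

If $r\ge2$, exactly one closed walk uses every edge once. We call it the *contour*. It changes cycle at every junction, so it traverses $C_v$ in $\deg v$ separate arcs. A *candidate* is a tour obtained from the contour by choosing, for each $v$, one of these arcs and lengthening it by $p_v-1$ full turns around $C_v$. If $r=1$, the only tour is declared a candidate.

### New results

**Theorem A.** *The singular arrangements are exactly the words of tours and their reversals. Distinct tours give distinct words, even up to reversal. The number of singular arrangements up to reversal is*
$$\sum_{j\mid\gcd(\mathbf p)}\frac{\varphi(j)}{j}\,E(\mathbf p/j),\qquad\text{where}\quad E(\mathbf p)=\prod_v p_v^{\deg v-1}\prod_{uv\in\Gamma}\frac{(p_u+p_v-1)!}{p_u!\,p_v!},$$
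*$\mathbf p=(p_v)$ is the vector of widths, and $\varphi$ is Euler's function.*

**Theorem B.** *Up to reversal, every maximizer of $K^\circ$ is the word of a candidate. For $r\ge2$ the number of candidates is*
$$\prod_{v:\,p_v\ge2}\deg v\ \le\ 2^{r-2}\ \le\ 2^{\lceil k/2\rceil-2}.$$
*In particular, for $k\le4$ the maximizer is unique up to reversal and depends only on $\mathbf n$. When $r=2$ it is $U^{p_u}V^{p_v}$, where $U$ and $V$ are the words of the two cycles read from their junction.*

**Theorem C.** *For every $k\ge3$, the vector $\mathbf n=(1,2,\dots,2,1)$ has exactly $2^{\lceil k/2\rceil-2}$ candidates. Each is the unique maximizer, up to reversal, for some choice of digits.*

**Corollary D.** *Let $k\ge2$. Up to reversal, every linear arrangement maximizing $K$ is obtained from a candidate for $(n_1,\dots,n_k,1)$ by deleting the largest letter and cutting there. There are at most $2^{\lfloor k/2\rfloor-1}$ such words. For $\mathbf n=(1,2,\dots,2)$ there are exactly this many, and each is the unique maximizer, up to reversal, for some choice of digits.*

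Thus all maximizers, cyclic or linear, can be found in time $2^{k/2}$ times a polynomial in $n$ and the bit length of the digits.

**Examples.** Write the letters as $a<b<c<\cdots$.

* For $(p,q,p)$ the cycles are $ac$ and $b$. Every necklace of $p$ blocks $ac$ and $q$ blocks $b$ is singular, but the maximizer is always $(ac)^pb^q$.
* For $(3,2,4,3)$ the cycles are $ad$ and $bcc$, and the maximizer is $(ad)^3(bcc)^2$.
* For $(1,2,2,2,1)$ the cycles are $ae$, $bd$, $c$, of widths $1,2,2$. Theorem A gives the three singular words of [3, Example 4.5]. The candidates $ae\,bdb\,cc\,d$ and $ae\,b\,cc\,dbd$ are the two that occur there as maximizers.

## 2. The tree of cylinders

The tree structure is a combinatorial counterpart of Lindsey's description of hyperelliptic translation surfaces [6], and the bound on $r$ also appears in [5]. We give direct proofs because we need the details.

The permutation $T$ is characterized by the rule
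$$Tx<Ty\iff \lambda(x)>\lambda(y),\ \text{ or }\ \lambda(x)=\lambda(y)\text{ and }x<y.\tag{1}$$
Hence itineraries increase weakly with $x$, and cells are intervals. Itineraries are periodic, so $T$ permutes the cells, and it does so by translations. A cylinder of width $p$ therefore consists of $p$ orbits of points, which we call *strands*. The $j$th strand consists of the $j$th point of each cell.

**Lemma 1.** *The maps $\rho$ and $\tau$ permute the cells and preserve each cylinder. In a cylinder of width $p$, the map $\rho$ exchanges strands $j$ and $p+1-j$.*

*Proof.* We have $\rho T\rho=T^{-1}$ and $\lambda(\rho x)=\lambda(T^{-1}x)$. So the itinerary of $\rho x$ is the backward itinerary of $x$. Hence $\rho$ permutes the cells, and so does $\tau=\rho T$.

If $O$ is an orbit, so is $\rho O=\tau O$, and it has the same letter counts as $O$. By (1), the restriction of $T$ to an invariant set is determined, up to order isomorphism, by its letter counts. So $O$ and $\rho O$ have the same itineraries and lie in the same cylinder. The last assertion holds because $\rho$ reverses order. ∎

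A *wall* is a pair $h=(x,x+1)$ of consecutive cells in different cylinders. Its *type* is the ordered pair of these cylinders. It is *final* if $\lambda(x)\ne\lambda(x+1)$. The map $\rho$ acts on walls and $\tau$ acts on non-final walls. Both reverse types.

A non-final wall $h$ has a *successor* $\rho\tau h=(Tx,Tx+1)$ of the same type. The successor map is injective. Iterating it leads to a final wall, because different cells have different itineraries. The walls therefore split into maximal *chains* $h_1\to\dots\to h_s$, with $h_s$ final. A wall $h$ has a predecessor exactly when $\rho h$ is non-final, so $\rho h_1$ is final.

**Lemma 2.** *The graph $\Gamma$ is a tree. For each edge $uv$ there is exactly one chain of type $(u,v)$ and one of type $(v,u)$. Moreover $r\le\lceil k/2\rceil$.*

*Proof.* Let $h_1\to\dots\to h_s$ be a chain of type $(u,v)$. Since $\tau h_i=\rho h_{i+1}$ for $i<s$, the walls $\rho h_s\to\dots\to\rho h_1$ form a chain of type $(v,u)$. Let $Z$ be the union of these two chains. For a cell $x$, let $f(x)$ be the parity of the number of walls of $Z$ to its left.

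The set $Z$ is $\rho$-invariant and has even size, so $f(\rho x)=f(x)$. The walls of $Z$ between $x$ and $\tau x$ are non-final, and the involution $\tau$ permutes them without fixed points. So $f(\tau x)=f(x)$. Thus $f$ is constant on cylinders.

Now $f$ changes exactly across the walls of $Z$. Hence $f(u)\ne f(v)$, all walls between $u$ and $v$ lie in $Z$, and $uv$ is the only edge of $\Gamma$ along which $f$ changes. Every edge of the connected graph $\Gamma$ is therefore a bridge. Finally, there are $2(r-1)$ final walls, so $2(r-1)\le k-1$. ∎

The junctions are the final walls of the chains with signs $(+,-)$, so there is one for each edge of $\Gamma$. A positive cell can be identified only with its right neighbour, and a negative cell only with its left neighbour. Thus each junction lies on exactly two cycles, and a walk can pass from one side of it to the other only through it. The contour exists by Euler's theorem. It must change cycle at both visits to each junction, so it is unique.

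**Lemma 3.** *Let $J$ be the junction of $C_u$ and $C_v$, where $\varepsilon(u)=+$.*

1. *The edge of $C_u$ leaving $J$ has a smaller label than the edge of $C_v$ leaving $J$.*
2. *There are a word $Y$ and letters $a>a'$ such that $C_u$ and $C_v$ arrive at $J$ along paths spelling $aY$ and $a'Y$ respectively, with no junction in their interiors.*

*Proof.* The first part is immediate. Let $h_i=(x_i,x_i+1)$, $1\le i\le s$, be the chain ending at $J$. For $i<s$, the cells $x_i$ and $x_i+1$ have equal labels, so neither is part of a junction. The edges entering $x_1$ and $x_1+1$ have labels $\lambda(\rho x_1)$ and $\lambda(\rho x_1-1)$. The first is larger because $\rho h_1$ is final. ∎

## 3. Proof of Theorem A

A *dart* of a cyclic word $w$ is a gap between consecutive letters together with a direction. Forward darts have colour $+$ and backward darts have colour $-$. Let $\operatorname{ray}(d)$ be the infinite word read from $d$. Let $\sigma$ reverse the direction of a dart, and let $S$ advance a dart across one letter.

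The two orbits of $S$ are the colour classes. We have $S\sigma S=\sigma$, and $\sigma S$ preserves the first letter of the ray. By periodicity, $\operatorname{ray}(d)=\operatorname{ray}(e)$ if and only if $\operatorname{ray}(\sigma d)=\operatorname{ray}(\sigma e)$.

The word $w$ is singular if and only if
$$\operatorname{ray}(d)<\operatorname{ray}(e)\implies\operatorname{ray}(\sigma d)>\operatorname{ray}(\sigma e)\quad\text{whenever $d,e$ have opposite colours.}\tag{2}$$
Indeed, (2) is trivial for $e=\sigma d$. Otherwise the two darts determine a factorization $w=AB$, and (2) says that $AB<A^*B^*$ if and only if $BA<B^*A^*$. This is automatic if $A$ or $B$ is a palindrome. In all other cases it is the defining condition.

### Step 1. If $w$ is singular and $w=w^*$, then $r=1$ and $w$ is the word of the tour

This step is the known link between symmetric singular words, clustering words and interval exchanges; compare [2, 4].

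Forward and backward darts have the same set of rays, so (2) holds for any two forward darts. Sort the forward darts by their rays, breaking ties arbitrarily, and identify them with $1,\dots,n$. By (2), the letters preceding them decrease weakly. Hence $S(I_i)=T(I_i)$.

On $I_i$, both $\operatorname{ray}(Sd)$ and $\operatorname{ray}(Td)$ increase weakly with $d$, so they coincide. Thus $\operatorname{ray}(d)$ is the itinerary of $d$. All itineraries are then shifts of one another, which proves the claim.

### Step 2. If $w$ is singular and $w\ne w^*$, then $w$ or $w^*$ is the word of a tour

In Steps 2–4, the symbols $I_i,\rho,\tau,T$ refer to the doubled vector $2\mathbf n$. The points $2x-1$ and $2x$ have the itinerary that $x$ had before. So the cells and cylinders are the same, with doubled widths.

Sort all $2n$ darts by their rays and identify them with $1,\dots,2n$. Darts of opposite colours have different rays. A *block* is a maximal interval of darts of one colour.

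By (2), $\sigma$ reverses the order of any two darts of opposite colours. It therefore maps blocks to blocks and reverses their order. Hence $\sigma B=\rho B$ for every block $B$. In particular, $\rho$ exchanges the colours.

It follows that $S(I_i)=\sigma(I_i)$ and $T(I_i)=\rho(I_i)$ meet each block in the same number of points. The block of $Sd$ and the block of $Td$ both increase weakly with $d\in I_i$. Therefore
$$Sd\text{ and }Td\text{ lie in the same block, for every dart }d.\tag{3}$$
Consequently, *a $T$-invariant union of blocks is $S$-invariant, and so is a union of colour classes.*

By (3), each strand has a single colour. In a cylinder $v$, strands $j$ and $2p_v+1-j$ have opposite colours. Suppose a maximal run of equally coloured strands contained neither the first nor the last strand. It would be a nonempty $T$-invariant union of blocks missing darts of both colours, which is impossible. Hence the right halves of the cells of $v$ have one colour, say $\varepsilon'(v)$, and the left halves have the other.

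Suppose $\varepsilon'(u)=\varepsilon'(v)$ for an edge $uv$. Then no block crosses a wall between $u$ and $v$. The cylinders in one component of $\Gamma-uv$ again form a $T$-invariant union of blocks missing darts of both colours. This is impossible, so $\varepsilon'$ is a proper colouring. Replacing $w$ by $w^*$ if necessary, we may assume $\varepsilon'=\varepsilon$.

Let $G'$ be obtained from the disjoint cycles $C_v$ by identifying *all* pairs of cells $(x,x+1)$ with signs $(+,-)$. Its vertices correspond to the positive blocks. Assign to each forward dart in cell $x$ the edge $x\to Tx$. By (3), this turns the forward orbit of $S$ into a closed walk in $G'$. The walk spells $w$ and uses each edge of $C_v$ exactly $p_v$ times.

It remains to undo the extra identifications. For each chain $h_1\to\dots\to h_s$ with signs $(+,-)$, treat $h_1,\dots,h_{s-1}$ in this order. When we reach $h_i$, its two outgoing edges have the same label and the same head $h_{i+1}\neq h_i$. We can therefore reassign them so that the walk always leaves $h_i$ on the cycle by which it arrived. This changes neither the word nor the edge multiplicities, and the vertex $h_i$ can then be split. The result is a tour of $G$.

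### Step 3. The word of every tour is singular

Colour the right half of each cell $x$ by $\varepsilon(x)$ and the left half by $-\varepsilon(x)$. Define blocks as before. Then $T$ preserves colours, while $\rho$ exchanges colours and permutes blocks.

Identify the darts of the word with $1,\dots,2n$ as follows. The forward darts at which the tour starts the edge $x\to Tx$ are placed bijectively on the positive half of cell $x$. For each forward dart $d$, the backward dart $\sigma Sd$ is placed at $\tau d$. Then every $\operatorname{ray}(d)$ begins with $\lambda(d)$.

Property (3) holds for forward darts by the definition of $G$. For such a dart $d$, the point $\sigma(Sd)=\rho(Td)$ lies in the same block as $\rho(Sd)$. Hence $\sigma B=\rho B$ for positive blocks, and so for all blocks. For a backward dart $e=\tau d$ we have $Se=\sigma d$ and $Te=\rho d$. Thus (3) holds for all darts.

Let $d<e$ have opposite colours. Then $\lambda(d)\le\lambda(e)$. If equality holds, then $Td<Te$ lie in different blocks, so $Sd<Se$. By induction, $\operatorname{ray}(d)\le\operatorname{ray}(e)$. Also $\sigma d>\sigma e$, so $\operatorname{ray}(\sigma d)\ge\operatorname{ray}(\sigma e)$. Equality holds in one of these inequalities only if it holds in both. This proves (2).

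### Step 4. Counting

For $r=1$ there is one tour, and the formula gives $1$. Let $r\ge2$, and let $w$ be the word of a tour. By Steps 1 and 3, $w\ne w^*$. So in Step 3, darts of opposite colours satisfy $d<e$ if and only if $\operatorname{ray}(d)<\operatorname{ray}(e)$.

The colour of the smallest ray is therefore the same for all tours. Reversal changes this colour, so $w^*$ is not the word of a tour. Moreover, $w$ determines the block of each dart, and hence the gaps at which the tour visits a given junction. The edges leaving any vertex of $G$ have distinct labels, so $w$ determines the tour.

To count tours, let $\ell_v$ be the length of $C_v$, and replace each edge of $C_v$ by $p_v$ distinguishable copies. By the BEST theorem [1], the number of Euler circuits is the number of spanning trees directed towards a fixed root, multiplied by $\prod_z(\operatorname{outdeg}z-1)!$. In $G$ itself there is exactly one such tree, and it omits one edge of each cycle. So the number of Euler circuits is
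$$\prod_v p_v^{\ell_v-1}\,\big((p_v-1)!\big)^{\ell_v-\deg v}\prod_{uv\in\Gamma}(p_u+p_v-1)!.$$
Dividing by $\prod_v(p_v!)^{\ell_v}$ gives $E(\mathbf p)$. This quotient counts a tour with weight $1/m$ if it is the $m$th power of a primitive closed walk. In the sum of Theorem A, that primitive walk receives total weight
$$\sum_{j\mid m}\frac{\varphi(j)}{j}\cdot\frac jm=1.$$
This completes the proof of Theorem A. ∎

## 4. Exchange inequalities

To treat cyclic and linear words together, we now also allow $a_k=\infty$, provided that $n_k=1$. Put
$$M_a=\frac12\begin{pmatrix}a&a-2\\a+2&a\end{pmatrix},\qquad M_\infty=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
For a nonempty word $A$, let $M_A$ be the product of the matrices of its letters, and let $F(A)=\operatorname{tr}M_A$. Conjugation by $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ takes $\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$ to $M_a$ and $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ to $M_\infty$. So for a word $x$ with finite digits,
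$$F(x)=K^\circ(x),\qquad F(x\infty)=K(x).\tag{4}$$
We prove Theorems B and C for $F$.

The matrix $M_A$ is nonnegative and its lower left entry $c_A$ is positive. Its Möbius map $g_A$ has a fixed-point equation with roots $R_A\ge0\ge-L_A$. Thus
$$M_A=\delta_AI+c_AN(R_A,L_A),\qquad N(R,L)=\begin{pmatrix}R-L&RL\\1&0\end{pmatrix},\tag{5}$$
where $\delta_A$ is the lower right entry. Reversing $A$ swaps the diagonal entries of $M_A$, so $c_{A^*}=c_A$ and $R_{A^*}=L_A$. The quantity
$$\Delta_A=c_A(R_A+L_A)=\sqrt{F(A)^2-4\det M_A}$$
is invariant under rotation and reversal of $A$.

For finite $a$, the map $g_a$ is strictly increasing and takes $[0,1]$ onto $[\frac{a-2}{a},\frac{a-1}{a+1}]$. The map $g_\infty$ is the constant $1$. If $A$ consists only of 2s, then $R_A=L_A=0$. Otherwise the upper right entry of $M_A$ is positive, and $R_A,L_A>0$. In both cases $R_A$ is the unique fixed point of $g_A$ in $[0,1]$. Hence $R_{AB}=g_A(R_{BA})$, and $R_A$ depends only on $A^\omega=AAA\cdots$.

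**Lemma 4.** *If $A^\omega<B^\omega$ and their longest common prefix does not contain $\infty$, then $R_A<R_B$.*

*Proof.* Let $P$ be this prefix, followed by the letters $a<b$ respectively. Then $R_A=g_Pg_a(R_{A'})$ and $R_B=g_Pg_b(R_{B'})$ for suitable rotations $A'$ and $B'$. Since $b\ge3$, we have $R_{B'}>0$. Hence $g_b(R_{B'})>\frac{a-1}{a+1}\ge g_a(R_{A'})$. Finally, $g_P$ is strictly increasing. ∎

**Lemma 5.** *For all nonempty words $A,B$,*
$$F(AB)=\tfrac12\big(F(A)F(B)+\Delta_A\Delta_B\big)+c_Ac_B(R_A-R_B)(L_A-L_B).$$

*Proof.* By (5),
$$F(AB)-\tfrac12F(A)F(B)=c_Ac_B\Big[\tfrac12(R_A-L_A)(R_B-L_B)+R_AL_A+R_BL_B\Big].$$
The bracket equals $\frac12(R_A+L_A)(R_B+L_B)+(R_A-R_B)(L_A-L_B)$. ∎

In particular,
$$F(A^*B)-F(AB)=-c_Ac_B(R_A-L_A)(R_B-L_B).\tag{6}$$
This is a form of the reversal identity used in [8, 3]. Suppose $A\ne A^*$ and $A$ contains $\infty$ at most once. The common prefix of $A$ and $A^*$ cannot contain $\infty$, since $\infty$ would then be the central letter and $A$ would be a palindrome. So Lemma 4 and (6) show that *every maximizer of $F$ is singular*.

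No reversal of a factor improves a singular word, so we need further moves. One comes from Lemma 5, by rotating $A$ and $B$ separately. The other is the following.

**Lemma 6.** *Suppose that the nonempty words $A,B,W$ satisfy*
$$R_B<R_A,\qquad L_A<L_B,\qquad R_B<R_{AB}\le R_W,\qquad L_A\le L_{BA}<L_W.$$
*Then $F(BAW)>F(ABW)$.*

*Proof.* Let $D=M_{BA}-M_{AB}$ and $\Phi(R,L)=\operatorname{tr}(D\,N(R,L))$. Since $\operatorname{tr}D=0$,
$$F(BAW)-F(ABW)=c_W\Phi(R_W,L_W).$$

We have $N(R,L)+LI=(R,1)^{\mathsf T}(1,L)$, so $\Phi(R,L)=(1,L)\,D\,(R,1)^{\mathsf T}$. The same identity shows that, for any word $X$, the vectors $(R_X,1)^{\mathsf T}$ and $(1,L_X)$ are right and left eigenvectors of $M_X$ with eigenvalue $\frac12(F(X)+\Delta_X)$. This eigenvalue is the same for $AB$ and $BA$. Hence
$$\Phi(R_{AB},L_{BA})=0.$$

Put $\kappa=(R_A-R_B)+(L_B-L_A)>0$ and $\theta=(R_AL_A-R_BL_B)/\kappa$. Multiplying out (5), we find that the upper left and lower left entries of $D$ are $-c_Ac_B\kappa\theta$ and $c_Ac_B\kappa$. Therefore
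$$\Phi(R,L)=c_Ac_B\,\kappa\,(R+\theta)(L-\theta)+\text{const}.$$
Moreover,
$$R_B+\theta=\frac{(R_A-R_B)(R_B+L_A)}{\kappa}\ge0,\qquad L_A-\theta=\frac{(L_B-L_A)(R_B+L_A)}{\kappa}\ge0.$$
The hypotheses now give $R_W+\theta\ge R_{AB}+\theta>0$ and $L_W-\theta>L_{BA}-\theta\ge0$. So $\Phi(R_W,L_W)>\Phi(R_{AB},L_{BA})=0$. ∎

## 5. Proof of Theorem B

By Theorem A, a maximizer is, up to reversal, the word of a tour. Fix such a tour. We may assume $r\ge2$. We use the same symbol for a walk and its word.

Lemmas 3 and 4 give the following rule. The word $Y$ of Lemma 3 cannot contain $\infty$, because it is read on two different cycles.

> **Junction rule.** Take two closed walks based at the same vertex, repeated periodically. If, followed forwards, they first separate at a junction, then the one taking the positive cycle has the smaller $R$. If, followed backwards, they first separate at a junction, then the one taking the positive cycle has the larger $L$. In both cases we require that no edge shared before the separation is labelled $\infty$.

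In our applications, the shared edges either do not exist or lie on a cycle of width at least $2$. So the last requirement always holds.

### Step 1. At each junction, the tour changes cycle exactly once in each direction

Let $J$ be the junction of $C_u$ and $C_v$, with $\varepsilon(u)=+$. Cut the tour wherever it changes cycle at $J$. This writes it as
$$V_1U_1\cdots V_mU_m,$$
where each $U_i$ is a closed walk at $J$ beginning and ending on $C_u$, and each $V_i$ is one beginning and ending on $C_v$.

Suppose $m\ge2$. Number the pieces so that the displayed word is least among the $m$ rotations starting with some $V_i$. Put $A=V_1$, $B=U_1$ and $W=V_2U_2\cdots V_mU_m$.

Then $ABW\le WAB$. It follows that $(AB)^iW^j\le W^j(AB)^i$ for all $i,j$, so $(AB)^\omega\le W^\omega$. At most one of $AB$ and $W$ contains $\infty$, so $R_{AB}\le R_W$. The junction rule at $J$ gives
$$R_B<R_A,\quad R_B<R_{AB},\quad L_A<L_B,\quad L_{BA}<L_W,\quad L_A<L_{AB}.$$
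The last inequality yields $L_A=g_{A^*}(L_A)\le g_{A^*}(L_{AB})=L_{BA}$. By Lemma 6, $F(BAW)>F(ABW)$, contradicting maximality. So $m=1$.

### Step 2. The extra turns around each cycle are consecutive

Fix a cylinder $v$ of width $p$, and let $\ell$ be the length of $C_v$. By Step 1, the tour consists of $p$ turns around $C_v$, interrupted by exactly one *excursion* at each junction of $C_v$.

Lay out the $p$ turns on the circle $\mathbb Z/p\ell\mathbb Z$ and mark the positions of the excursions. The marks are pairwise incongruent modulo $\ell$, and they cut the circle into $\deg v$ segments. We claim that some segment has length greater than $(p-1)\ell$.

Suppose not. Then $p\ge2$ and $\deg v\ge2$. Let a longest segment have length $h\le(p-1)\ell$ and end at the mark $t$. The position $t+\ell$ is not marked. Write the tour as $AB$, where $A$ starts with the excursion at $t$ and ends at $t+\ell$, and $B$ is the rest.

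Both $A$ and $B$ are closed walks at the same junction. Both contain an excursion, since the mark $t+p\ell-h$ lies strictly between $t+\ell$ and $t+p\ell$.

Followed forwards, $A$ leaves $C_v$ at once, while $B$ stays on it. Followed backwards, $B$ stays on $C_v$ for $h$ steps. The walk $A$ leaves it after fewer than $h$ steps, because $t+\ell$ is interior to a segment. So in both directions it is $A$ that leaves $C_v$ first. Whatever the sign of $v$, the junction rule gives
$$(R_A-R_B)(L_A-L_B)<0.$$

Each junction of $C_v$ has its excursion in exactly one of $A$ and $B$. Choose a junction $J'$ whose excursion is in $A$, such that the next junction $J''$ along $C_v$ has its excursion in $B$. Rotate the closed walk $A$ to a walk $A'$ starting at its first visit to $J''$ after the excursion at $J'$. Rotate $B$ to a walk $B'$ starting with the excursion at $J''$.

Followed forwards, $B'$ leaves $C_v$ at once, while $A'$ stays on it. Followed backwards, both run along $C_v$ to $J'$, where $A'$ leaves and $B'$ stays. Hence
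$$(R_{A'}-R_{B'})(L_{A'}-L_{B'})>0.$$
Since $F$ and $\Delta$ are invariant under rotation, Lemma 5 gives $F(A'B')>F(AB)$. This contradiction proves the claim.

### Conclusion

For each $v$, remove $p_v-1$ turns from the long segment. The remaining closed walk uses each edge once, so it is the contour. The original tour is therefore a candidate.

The choice of arc on $C_v$ matters exactly when $p_v\ge2$, which gives the stated number of candidates. The bound follows from $\deg v\le2^{\deg v-1}$, from $\sum_v(\deg v-1)=r-2$, and from Lemma 2. If $k\le4$, then $r\le2$ and there is just one candidate. ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* The cases $k=3,4$ follow from Theorem B, so let $k\ge5$ and $\mathbf n=(1,2,\dots,2,1)$. Write $j'=k+1-j$.

The map $T$ takes $I_j$ onto $I_{j'}$. So the cells are the intervals $I_j$, the cylinders are the sets $\{j,j'\}$ for $1\le j\le r=\lceil k/2\rceil$, and $\Gamma$ is a path. For $2\le j\le r-1$, the cylinder $\{j,j'\}$ has width $2$ and degree $2$. Its arcs are single edges, labelled $a_j$ and $a_{j'}$.

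There are thus $2^{r-2}$ candidates. They arise from one fixed word by making, for each such $j$, one of the two replacements
$$a_j\mapsto a_ja_{j'}a_j\qquad\text{or}\qquad a_{j'}\mapsto a_{j'}a_ja_{j'}.\tag{7}$$
If this cylinder has sign $\varepsilon=\pm1$, its cells $j$ and $j'$ are identified with $j+\varepsilon$ and $j'+\varepsilon$. So in the fixed word the neighbours of $a_j$ are $a_{j'-1}$ and $a_{j'+1}$, and those of $a_{j'}$ are $a_{j-1}$ and $a_{j+1}$. The other replacements do not change these neighbours.

Take $a_i=\Lambda b_i$, where $0<b_1<\dots<b_k$ are rationals to be chosen, and $\Lambda$ is a large multiple of their denominators. We allow $b_k=\infty$. For a candidate $x_1\cdots x_n$, put $t_i=1/(x_ix_{i+1})$, with indices modulo $n$. Let $\Pi$ be the product of its finite digits.

Euler's rule for continuants expresses $F(x)/\Pi$ as the sum of $\prod_{i\in X}(-t_i)$ over all sets $X\subseteq\mathbb Z/n\mathbb Z$ with no two consecutive elements. Hence
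$$\frac{F(x)}{\Pi}=1-\sum t_i+\frac12\Big(\sum t_i\Big)^2-\frac12\sum t_i^2-\sum t_it_{i+1}+O(\Lambda^{-6}).$$
All candidates have the same $\Pi$ and the same multiset of $t_i$. The quantity $Q=\Lambda^4\sum t_it_{i+1}$ does not depend on $\Lambda$. So a candidate that uniquely minimizes $Q$ is the unique best candidate for large $\Lambda$.

Put $y_i=1/b_i$. Independently of the other choices, the first replacement in (7) increases $Q$ by
$$y_j^2\big(y_{j'-1}y_{j'}+y_{j'}^2+y_{j'}y_{j'+1}-y_{j'-1}y_{j'+1}\big)=y_j^2y_{j'}^2(2+H_{j'}),$$
where
$$H_i=\Big(\frac{b_i}{b_{i-1}}-1\Big)\Big(1-\frac{b_i}{b_{i+1}}\Big).$$
Likewise, the second replacement increases $Q$ by $y_j^2y_{j'}^2(2+H_j)$. It remains to show that the signs of $H_j-H_{j'}$, for $2\le j\le r-1$, can be prescribed freely.

Fix $b_{r-1}<\dots<b_k$ arbitrarily. This fixes all the positive numbers $H_{j'}$. Then choose $b_{j-1}\in(0,b_j)$ successively for $j=r-1,\dots,2$. We have $H_j\to0$ as $b_{j-1}\to b_j$, and $H_j\to\infty$ as $b_{j-1}\to0$. So either sign can be obtained at each step, without affecting the earlier steps. By Theorem B, the prescribed candidate is then the unique maximizer up to reversal. ∎

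*Proof of Corollary D.* The map $x\mapsto x\infty$ is a bijection from linear arrangements for $\mathbf n$ to cyclic arrangements for $(n_1,\dots,n_k,1)$. It commutes with reversal, and $F(x\infty)=K(x)$ by (4). Theorems B and C were proved with $\infty$ allowed as the largest digit. Apply them with $k+1$ letters, noting that $\lceil(k+1)/2\rceil-2=\lfloor k/2\rfloor-1$. ∎

Theorem C shows that no list depending only on $\mathbf n$ can be shorter than ours in the worst case. We do not know whether the best candidate for given digits can be selected in polynomial time when $k$ is unbounded.
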